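\documentclass[12pt, authoryear]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, enumitem, geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\hfill $\square$ \par}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Istanbul Flower Auction: Best for the Auctioneer, Better for Every Bidder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Istanbul Flower Auction opens at a price chosen by the auctioneer and continues as an English or a Dutch auction. With a convex time cost, its optimal starting price is known to raise more revenue than both standard formats. We prove that the same price makes every bidder with a positive value strictly better off than in the Dutch auction, raises social welfare, and shortens the expected duration. This holds for any number of bidders and any positive value density, under a bound on how fast the time cost flattens that linear, exponential and hyperbolic costs all satisfy. Such a bound is needed: with convexity alone, the optimal auction can be slower than the Dutch auction. Convexity alone does guarantee a fresher good, and it guarantees higher bidder and social welfare for a large class of distributions. Without convexity, even the revenue ranking can fail.
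\end{abstract}

\end{frontmatter}

\section{Introduction} \label{sec:intro}

Perishable goods lose value while they are being auctioned, so the distance that the price clock has to travel matters to buyers and sellers alike. The flower market in Istanbul shortens this distance by starting the clock at an intermediate price $s$. The price rises if several bidders accept $s$ and falls if none does. The choices $s=0$ and $s=1$ give the English and the Dutch auction.

\citet{hklst} model this format with a discount factor $c(t)$ on the value of a good sold after time $t$. Their main result (their Proposition 2) is that, for convex $c$, the revenue-maximizing starting price $s^*$ is interior and gives the auctioneer strictly more than either standard format. They also show that some starting price benefits the bidders, some starting price raises social welfare, and some starting price saves time. These prices need not equal $s^*$, however, and it is the auctioneer who sets the price. They leave the comparison at $s^*$ analytically open, and report computations with uniform values and linear costs in which $s^*$ beats the Dutch auction on all three counts.

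In this paper, we prove these three comparisons, and we strengthen the one for bidders from an ex-ante to an interim statement. Suppose that $c$ is convex and that
\[
    |c'(t)| \ge \frac{|c'(0)|}{(1+t)^2} \qquad \text{for } t\in[0,1].
\]
This covers every linear, exponential and hyperbolic cost that the model allows. Then, at every auctioneer-optimal starting price, each bidder with a positive value strictly prefers the Istanbul Flower Auction to the Dutch auction, and the expected time saved exceeds the expected revenue gained (Proposition~\ref{prop:main}). No shape restriction is placed on the value distribution, and the number of bidders is arbitrary.

One would like the same conclusion under convexity alone. We show that this is false: with three bidders and a convex cost, the optimal auction can last longer than the Dutch auction (Proposition~\ref{prop:slow}). What convexity always gives is a higher expected discount factor than in the Dutch auction. It also gives higher ex-ante bidder utility and social welfare for a class of distributions that includes those with an increasing hazard rate (Proposition~\ref{prop:convex}). Finally, convexity cannot be dropped from the revenue ranking itself (Proposition~\ref{prop:concave}). One case remains open and is stated in the conclusion.

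Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} sets up the model and constructs the equilibrium. Section~\ref{sec:anal} contains the positive results, Section~\ref{sec:counter} the counterexamples, and Section~\ref{sec:conclusion} the conclusion. Proofs are collected in the Appendix.

\section{Literature Review} \label{sec:lit}

The closest work is \citet{hklst}. The model, the cutoff form of the equilibrium, and the derivative of revenue with respect to the starting price are theirs. They use the first-order approach and assume that the equilibrium exists. We construct it, and we reprove their revenue ranking along the way so that the paper is self-contained. \citet{hkst} study a related fish auction in which a falling price may later rise. Other hybrids of ascending and descending or posted prices appear in \citet{mathews} and \citet{azevedo}.

A second group of papers treats the speed of the Dutch clock as a source of revenue. \citet{carare} and \citet{katok} show that a slow clock can raise the prices paid by impatient bidders, and \citet{shneyerov} studies the optimal slow Dutch auction. Our counterexample for nonconvex costs relies on the familiar idea that delaying low types can help the seller. \citet{pitz} compare descending clocks with posted prices when waiting costs affect entry. These papers do not address the auctioneer's choice between the two phases of the Istanbul format.

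Our tools are the envelope representation of payoffs \citep{myerson} and single-crossing comparisons of the kind surveyed by \citet{milgrom}. The distributional conditions in Section~\ref{sec:convex} come from the pricing literature: increasing generalized failure rate \citep{lariviere} and decreasing generalized mean residual life \citep{leonardos}.

\section{Model} \label{sec:model}

\subsection{Formal Description of the Istanbul Flower Auction}

One item is offered to $n\ge2$ bidders. The auctioneer announces $s\in[0,1]$, and the bidders simultaneously bid or wait.
\begin{enumerate}[label={(\arabic*)}]
    \item If all of them wait, the price falls from $s$ until someone accepts it (the Dutch phase).
    \item If exactly one bids, she buys at $s$ immediately.
    \item If two or more bid, the price rises from $s$ until only one of them remains (the English phase).
\end{enumerate}
The clock moves at unit speed, so the duration is the distance between $s$ and the final price.

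\subsection{Incorporating Time Costs}

Values are independent draws from a continuous distribution $F$ on $[0,1]$ whose density $f$ is continuous and positive on $(0,1)$. The auctioneer's utility is the price. A winner with value $v$ who buys after time $t$ receives $c(t)v$ minus the price, and losers receive zero. The time cost function $c$ is twice continuously differentiable on $[0,1]$, with $c(0)=1$ and $-1<c'<0$. We write
\[
    k(t)=1-c(t),\qquad r(t)=-c'(t),\qquad \mu=r(0),
\]
and
\[
    G=F^{n-1},\qquad g=G',\qquad \omega=n(1-F).
\]
Thus $G$ is the distribution of a bidder's highest rival value, and $\omega\,dG$ is the distribution of the second highest of all $n$ values.

\subsection{Equilibrium Behavior}

Extend $c$ affinely outside $[0,1]$. For each $v\in[0,1]$, the map $t\mapsto t-vk(t)$ is then an increasing bijection of $\mathbb{R}$. It is convenient to describe the Dutch phase through the bidder's utility $W(v,s)$ and her stopping time $t=t(v,s)$, which solve
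\begin{equation} \label{eq:ivp}
    \frac{\partial W}{\partial v}=G(v)c(t),\qquad
    t-vk(t)=s-v+\frac{W}{G(v)},\qquad W(0,s)=0 .
\end{equation}
We put
\[
    b(v,s)=s-t(v,s),\qquad \pi(v,s)=\frac{W(v,s)}{G(v)}=c(t)v-b,\qquad \tau(v,s)=\frac{\partial t(v,s)}{\partial s}.
\]
Here $b$ is the bid and $\pi$ is the payoff upon winning. In formulas for the Dutch phase, $r$ without an argument means $r(t(v,s))$.

In the English phase, a bidder with value $v\ge s$ leaves at the time $T=T(v,s)$ at which her payoff reaches zero:
\begin{equation} \label{eq:english}
    T+vk(T)=v-s .
\end{equation}
Her leaving price is $m(v,s)=s+T=c(T)v$. The time $T$ is strictly increasing in $v$ and strictly decreasing in $s$.

\begin{lemma} \label{lem:eq}
    Problem \eqref{eq:ivp} has a unique solution, and it is continuously differentiable in $s$. Moreover:
    \begin{enumerate}[label={(\alph*)}]
        \item $t(v,s)\to s$ as $v\to0$, and for $v\in(0,1)$,
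        \begin{equation} \label{eq:tv}
            \pi>0,\qquad \frac{\partial t}{\partial v}=-\frac{g(v)}{G(v)}\,\frac{\pi}{1-vr},\qquad
            \frac{\partial\pi}{\partial s}<0,\qquad 0<\tau<\frac1{1-vr}.
        \end{equation}
        \item There are $\tilde s\in(0,1)$ and a continuous cutoff $p(s)$ with $p(0)=0$ and $p(s)=1$ for $s\ge\tilde s$. For $s\in(0,\tilde s)$, the cutoff $p=p(s)\in(s,1)$ solves $t(p,s)=0$, and
        \begin{equation} \label{eq:dp}
            0<p'(s)\,g(p)\,(p-s)<G(p).
        \end{equation}
        \item It is a symmetric equilibrium for types $v\le p(s)$ to wait and accept $b(v,s)$, and for types $v>p(s)$ to bid and leave at $m(v,s)$.
    \end{enumerate}
\end{lemma}

The differential equation in \eqref{eq:tv} is the first-order condition of \citet{hklst}, so this is the equilibrium that they study. All our results refer to it.

Let $X(v,s)$ be the expected discount factor received by type $v$, counted as zero when she loses. With $p=p(s)$,
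\begin{equation} \label{eq:X}
    X(v,s)=\begin{cases}
        G(v)c(t(v,s)), & v\le p,\\[2pt]
        G(p)+\int_p^v c(T(y,s))\,dG(y), & v>p.
    \end{cases}
\end{equation}
By \eqref{eq:tv}, $X(v,s)=\int_0^v\kappa(y,s)\,dG(y)$, where
\begin{equation} \label{eq:kappa}
    \kappa(y,s)=\begin{cases}
        c(t(y,s))+\dfrac{r\,\pi(y,s)}{1-yr}, & y<p,\\[8pt]
        c(T(y,s)), & y>p.
    \end{cases}
\end{equation}
We call $\kappa$ the \emph{marginal discount factor}. By \eqref{eq:ivp} and $m=c(T)y$, the interim utility of type $v$ is
\begin{equation} \label{eq:U}
    U(v,s)=\int_0^vX(y,s)\,dy=\int_0^v(v-y)\kappa(y,s)\,dG(y),
\end{equation}
and her expected payment is $\int_0^v y\kappa(y,s)\,dG(y)$.

Let $e(y)=\mathbb{E}[v-y\mid v>y]$, with $e(1)=0$. Averaging over $v$ gives the auctioneer's utility, a bidder's ex-ante utility, and the expected discount factor at the time of sale:
\begin{equation} \label{eq:payoffs}
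    EU_A^F(s)=\int_0^1 y\,\kappa\,\omega\,dG,\quad
    EU_B^F(s)=\frac1n\int_0^1 e\,\kappa\,\omega\,dG,\quad
    EC^F(s)=\int_0^1\kappa\,\omega\,dG .
\end{equation}
Social welfare is $EU_S^F=EU_A^F+nEU_B^F$, and $ED^F(s)$ is the expected duration. These functions are continuous in $s$. Throughout, $s^*$ is any maximizer of $EU_A^F$.

\subsection{Dutch and English Auctions}

The superscripts $D$ and $E$ refer to the Dutch auction ($s=1$) and the English auction ($s=0$). For example, $EU_A^D=EU_A^F(1)$ and $ED^D=1-EU_A^D$. The auction is \emph{non-trivial} if $s\in(0,\tilde s)$, so that both phases occur with positive probability.

\subsection{An Illustrative Example}

For the linear cost $c(t)=1-\mu t$, formula \eqref{eq:kappa} becomes
\[
    \kappa(y,s)=\frac{1-\mu s}{1-\mu y}\quad (y<p(s)),\qquad
    \kappa(y,s)=\frac{1+\mu s}{1+\mu y}\quad (y>p(s)).
\]
With two bidders, uniform values and $\mu=1/2$, this gives $EU_A^D=3-4\ln2\approx0.227$ and $EU_A^E=10-24\ln\frac32\approx0.269$, the values computed by \citet{hklst}. Note that raising $s$ lowers $\kappa$ for low types and raises it for high types. This pattern extends to all convex costs.

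\section{Auction Characteristics Analysis} \label{sec:anal}

\subsection{Superiority of the optimal Istanbul Flower Auction for all participants}

Our first assumption is the one made by \citet{hklst}.

\begin{assumption} \label{as:convex}
    The time cost function is convex: $c''\ge0$ on $[0,1]$.
\end{assumption}

\begin{lemma} \label{lem:cross}
    Let Assumption~\ref{as:convex} hold and $s<s'$. There is $y_0\in[p(s),p(s')]$ such that, apart from the two cutoffs, $\kappa(y,s)>\kappa(y,s')$ on $(0,y_0)$ and $\kappa(y,s)<\kappa(y,s')$ on $(y_0,1)$.
\end{lemma}

For a given $s$, let $P_0$, $P_1$ and $P_2$ be the probabilities that no bidder, one bidder, and at least two bidders bid at the opening. We use the abbreviations
\[
    p=p(s),\qquad q=G(p),\qquad a=1-s,\qquad \bar T=T(1,s).
\]
Then $P_0=F^n(p)$, $P_1=\omega(p)q$, and $\bar T+k(\bar T)=a$. The first sentence of the next lemma is Proposition 2 of \citet{hklst}. The second extracts what we need from the auctioneer's first-order condition.

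\begin{lemma} \label{lem:foc}
    Under Assumption~\ref{as:convex}, $s^*\in(0,\tilde s)$ and $EU_A^F(s^*)>\max\{EU_A^D,EU_A^E\}$. At $s=s^*$,
    \begin{equation} \label{eq:foc}
        \int_0^p r\tau\,dF^n\ \ge\ \frac{r(\bar T)}{1+r(\bar T)}\,(1-P_0).
    \end{equation}
\end{lemma}

The left side of \eqref{eq:foc} is the freshness lost in the Dutch phase when $s$ rises. The right side bounds from below what is gained in the other events. To compare the two, we limit how quickly the time cost flattens.

\begin{assumption} \label{as:flat}
    $|c'(t)|\ge|c'(0)|/(1+t)^2$ for all $t\in[0,1]$.
\end{assumption}

The costs $1-\mu t$, $e^{-\mu t}$ and $1/(1+\mu t)$ satisfy both assumptions for every $\mu\in(0,1)$, and so does any mixture of them. Assumption~\ref{as:flat} also holds whenever $c''\le|c'|$, since $e^{-t}\ge(1+t)^{-2}$ on $[0,1]$.

Under these assumptions, the auctioneer never makes the Dutch phase too unlikely. The bounds below depend on neither $n$ nor $F$, except through $s^*$.

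\begin{lemma} \label{lem:prob}
    Let Assumptions~\ref{as:convex} and~\ref{as:flat} hold. At $s=s^*$, for every $w\in[0,1]$,
    \begin{align}
        \frac{P_0}{1-P_0}&\ge\frac{1-\mu+w\mu a}{(1+2w\mu s)\big((1+\bar T)^2+\mu\big)}, \label{eq:P0}\\[4pt]
        \frac{q}{1-q}&\ge\frac{1-\mu+w\mu a}{(1+w\mu s)\big((1+\bar T)^2+\mu\big)}. \label{eq:q}
    \end{align}
\end{lemma}

We can now state the main result.

\begin{proposition} \label{prop:main}
    Let Assumptions~\ref{as:convex} and~\ref{as:flat} hold. For every $n\ge2$, every $F$, and every auctioneer-optimal starting price $s^*$, the Istanbul Flower Auction is non-trivial and has the following properties.
    \begin{enumerate}[label={(\alph*)}]
        \item It is a strict interim Pareto improvement over the Dutch auction: $EU_A^F(s^*)>EU_A^D$ and
        \[
            U(v,s^*)>U(v,1)\qquad\text{for every } v\in(0,1].
        \]
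        In particular, $EU_B^F(s^*)>EU_B^D$ and $EU_S^F(s^*)>EU_S^D$.
        \item It is faster than the Dutch auction:
        \[
            ED^D-ED^F(s^*)\ >\ EU_A^F(s^*)-EU_A^D\ >\ 0 .
        \]
    \end{enumerate}
\end{proposition}

The idea behind part (a) is as follows. By Lemma~\ref{lem:cross}, if any type prefers the Dutch auction, then the highest type does. She gains from the lower starting price when all her rivals wait, and she may lose when a strong rival forces a long English phase. We bound the gain from below by a multiple of $q$ and the loss from above by a multiple of $1-q$. Lemma~\ref{lem:prob} then shows that the gain is larger.

\begin{remark}
    Part (a) has no counterpart for the English auction. As $v\to0$, the ratio $X(v,s)/G(v)$ tends to $c(s)$. By \eqref{eq:U}, bidders with sufficiently small values therefore prefer $s=0$ to any given $s>0$.
\end{remark}

\subsection{Improvements under convexity alone} \label{sec:convex}

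By \eqref{eq:payoffs}, revenue, bidder utility and freshness are integrals of the same function $\kappa$ against different weights. Lemma~\ref{lem:cross} therefore lets us compare them without Assumption~\ref{as:flat}, and at every starting price above $s^*$.

We say that $F$ has \emph{decreasing generalized mean residual life} (DGMRL) if $e(y)/y$ is nonincreasing on $(0,1)$. Since
\[
    \frac{e(y)}{y}=\int_1^\infty\frac{1-F(xy)}{1-F(y)}\,dx,
\]
this holds whenever $yf(y)/(1-F(y))$ is nondecreasing, and in particular whenever the hazard rate is nondecreasing \citep{leonardos}.

\begin{proposition} \label{prop:convex}
    Let Assumption~\ref{as:convex} hold, and let $s'\in(s^*,1]$; the choice $s'=1$ is the Dutch auction.
    \begin{enumerate}[label={(\alph*)}]
        \item For every $F$, the good is fresher on average at $s^*$: $EC^F(s^*)>EC^F(s')$.
        \item If $F$ has DGMRL, then $EU_B^F(s^*)>EU_B^F(s')$ and $EU_S^F(s^*)>EU_S^F(s')$.
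    \end{enumerate}
\end{proposition}

Under DGMRL, then, the auctioneer never starts too low from the ex-ante viewpoint of the bidders or of a social planner.

\section{Counterexamples} \label{sec:counter}

A fresher good does not imply a shorter auction when $c$ is sharply convex. The next result shows that Proposition~\ref{prop:main} is false without Assumption~\ref{as:flat}.

\begin{proposition} \label{prop:slow}
    For $n=3$, there are a distribution with a smooth positive density and a smooth time cost satisfying Assumption~\ref{as:convex} such that $ED^F(s^*)>ED^D$ for every auctioneer-optimal $s^*$.
\end{proposition}

In the example, almost all of the loss in value occurs in the first instants. The auctioneer therefore starts at a price at which a nearly immediate sale is likely, and she disregards the length of the remaining auctions.

The revenue ranking, in turn, needs some restriction on concavity. If time becomes costly only late in the auction, a high starting price delays only the low types. This acts like a reserve price.

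\begin{proposition} \label{prop:concave}
    For $n=2$ and uniform values, there is a concave time cost for which the Dutch auction $s=1$ is the auctioneer's unique optimal choice.
\end{proposition}

\section{Conclusion} \label{sec:conclusion}

A market that replaces the Dutch auction with the Istanbul Flower Auction can leave the starting price to the auctioneer. Under the usual specifications of the time cost, her revenue-maximizing choice benefits every bidder and speeds up the sale, whatever the distribution of values and the number of bidders. The gain in speed can disappear if the time cost flattens abruptly, and the gain in revenue can disappear if the time cost is concave.

We have not settled whether convexity alone guarantees the gains in bidder utility and social welfare. By Propositions~\ref{prop:main} and~\ref{prop:convex}, a counterexample to either ex-ante comparison would need both a cost that violates Assumption~\ref{as:flat} and a distribution without DGMRL.

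\appendix

\section*{Appendix: Proofs}

We write $R(s)=EU_A^F(s)$ throughout.

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Solve the second equation of \eqref{eq:ivp} for $t$ and substitute it into the first. For $v>0$, the resulting right side is continuously differentiable in $(W,s)$, with partial derivatives $-r/(1-vr)$ and $-Gr/(1-vr)$. These are uniformly bounded because $\sup r<1$. The right side itself is bounded in absolute value by a constant times $G+|W|$. The standard theory of Lipschitz differential equations thus gives a unique solution on $[0,1]$, continuously differentiable in $s$.

\textbf{(a)} By Gronwall's inequality, $|W(v,s)|\le CvG(v)$ for a constant $C$. Hence $\pi\to0$ and $t\to s$ as $v\to0$. Since $c(s)>0$, we have $W>0$ for small $v>0$. Differentiating $W=G(v)(c(t)v-s+t)$ in $v$ and using $\partial W/\partial v=Gc(t)$ gives the formula for $\partial t/\partial v$. As long as $W>0$, the time $t$ decreases, so $c(t)>0$ and $W$ increases. Thus $\pi>0$ on $(0,1]$.

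Let $A=-\partial W/\partial s$. Differentiating \eqref{eq:ivp} in $s$ gives
\[
    (1-vr)\tau=1-\frac AG,\qquad \frac{\partial A}{\partial v}=\frac{r(G-A)}{1-vr},\qquad A(0,s)=0 .
\]
So $G-A$ solves a linear equation with the positive forcing term $g$ and initial value zero. Hence $G-A>0$, and then $A>0$, on $(0,1]$. This proves the bounds on $\tau$ and shows that $\partial\pi/\partial s=-A/G<0$.

\textbf{(b)} The function $t$ is strictly decreasing in $v$ and strictly increasing in $s$. We have $t(v,0)<0$ for $v>0$. We also have $t(1,1)>0$, because $t-k(t)=\pi>0$ at that point. Define $\tilde s$ by $t(1,\tilde s)=0$. For $s\in(0,\tilde s)$, the equation $t(p,s)=0$ has a unique root, which tends to $0$ as $s\to0$ and to $1$ as $s\to\tilde s$. At the root, $p-s=\pi>0$. The implicit function theorem gives $p'(s)g(p)(p-s)=G(p)-A(p,s)$, which implies \eqref{eq:dp}.

\textbf{(c)} A bidder of type $v$ who acts as type $z$ receives $\int_0^z(v-y)\kappa(y,s)\,dG(y)$. As $\kappa>0$, this is maximized at $z=v$. If $p<1$, every plan that can win has the same payoff as acting as some type. Indeed, the Dutch bids cover $[0,s]$, leaving before $m(p,s)$ is equivalent to acting as type $p$, and staying beyond $m(1,s)$ is equivalent to acting as type $1$. If $p=1$, the only additional plans win for sure at a time $t<t(1,s)$. They are worse than acting as type $1$, because $c(t)v-s+t$ increases in $t$.
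\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Let $y<p(s)$. Raising the starting price raises $t$ and lowers $\pi$ by Lemma~\ref{lem:eq}, and it weakly lowers $r(t)$ by convexity. Both terms in the first line of \eqref{eq:kappa} therefore fall, so
\begin{equation} \label{eq:kdiff}
    \kappa(y,s)-\kappa(y,s')\ \ge\ c(t(y,s))-c(t(y,s'))\ >\ 0 .
\end{equation}
For $y>p(s')$, we have $T(y,s')<T(y,s)$, and hence $\kappa(y,s)<\kappa(y,s')$.

On $(p(s),p(s'))$, the function $\kappa(y,s)=c(T(y,s))$ is strictly decreasing in $y$. It remains to show that $\kappa(y,s')$ is increasing there. In the Dutch phase,
\[
    \kappa=\frac{c(t)-rb}{1-yr},\qquad y\kappa-b=\frac{\pi}{1-yr}.
\]
Using $\partial b/\partial y=-\partial t/\partial y$, we obtain
\[
    (1-yr)\frac{\partial\kappa}{\partial y}=r\kappa-c''(t)\,\frac{\partial t}{\partial y}\,\frac{\pi}{1-yr}>0 .
\]
So the difference $\kappa(y,s)-\kappa(y,s')$ changes sign at most once, from positive to negative.
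\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
For $s\in(0,\tilde s)$,
\[
    R(s)=\int_0^pb\,dF^n+sP_1+\int_p^1m\,\omega\,dG .
\]
We differentiate, using $b(p,s)=s$ and $\partial m/\partial s=yr(T)/(1+yr(T))$. With $T_p=T(p,s)$, this gives
\begin{equation} \label{eq:dR}
    R'(s)=P_1-\omega(p)g(p)p'(s)T_p+\int_p^1\frac{yr(T)}{1+yr(T)}\,\omega\,dG-\int_0^p(\tau-1)\,dF^n .
\end{equation}

Let $\beta=r(\bar T)/(1+r(\bar T))$. By convexity, $r(T)\ge r(\bar T)$ and $k(T_p)\ge r(\bar T)T_p$. By \eqref{eq:dp} and \eqref{eq:english}, the first two terms of \eqref{eq:dR} sum to at least
\[
    P_1\Big(1-\frac{T_p}{p-s}\Big)=P_1\,\frac{pk(T_p)}{T_p+pk(T_p)}\ \ge\ p\beta P_1 .
\]
The third term is at least $p\beta P_2$. By \eqref{eq:tv}, $\tau-1<yr\tau\le pr\tau$ for $y\le p$. Therefore
\begin{equation} \label{eq:dRlow}
    R'(s)\ \ge\ p\Big(\beta(1-P_0)-\int_0^pr\tau\,dF^n\Big).
\end{equation}
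The integral in \eqref{eq:dRlow} is at most $\mu P_0/(1-\mu)$, while $\beta\ge r(1)/2>0$. Since $P_0\to0$ as $s\to0$, we have $R'(s)>0$ for small $s>0$. Thus $s=0$ is not optimal.

By \eqref{eq:kdiff}, $R$ is strictly decreasing on $[\tilde s,1]$. To exclude $\tilde s$, recall that $G(v)b(v,s)=\int_0^vy\kappa\,dG$ in the Dutch phase. Apply \eqref{eq:kdiff} with $s=\tilde s$, divide by $s'-\tilde s$, and let $s'\downarrow\tilde s$. This yields
\[
    G(v)\big(\tau(v,\tilde s)-1\big)\ \ge\ \int_0^vyr\tau\,dG\ >\ 0\qquad(v>0).
\]
By \eqref{eq:dR}, $R'(s)\le1-P_0-\int_0^p(\tau-1)\,dF^n$, and the right side has a negative limit as $s\uparrow\tilde s$.

Hence every maximizer lies in $(0,\tilde s)$, and $R(s^*)$ exceeds both $R(0)$ and $R(1)$. Finally, $R'(s^*)=0$ and \eqref{eq:dRlow} give \eqref{eq:foc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Let $N=n/(n-1)\in(1,2]$, so that $F^n=G^N$. We combine two bounds on $\tau$. First, \eqref{eq:tv} gives
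\[
    \int_0^p(1-yr)\tau\,dF^n\le P_0 .
\]
Second, \eqref{eq:tv} gives $\tau\pi g/G\le-\partial t/\partial y$. As $t$ runs from $s$ down to $0$,
\[
    \int_0^pr\pi\tau\,dF^n\ \le\ NP_0\int_0^pr\Big(-\frac{\partial t}{\partial y}\Big)dy=NP_0\,k(s)\ \le\ NP_0\,\mu s .
\]

By \eqref{eq:ivp}, $1-y+\pi=a+t-yk(t)\ge a$ for $y\le p$. Since $w\le1$, it follows that
\[
    1-yr+wr\pi\ \ge\ 1-r+wra\ \ge\ \frac r\mu\,(1-\mu+w\mu a),
\]
where the last step uses $r\le\mu$. Adding $w$ times the second bound to the first, we get
\[
    \frac{1-\mu+w\mu a}{\mu}\int_0^pr\tau\,dF^n\ \le\ P_0(1+Nw\mu s).
\]
Assumption~\ref{as:flat} gives $r(\bar T)/(1+r(\bar T))\ge\mu/((1+\bar T)^2+\mu)$. So \eqref{eq:foc} implies
\[
    \frac{P_0}{1-P_0}\ \ge\ \frac{1-\mu+w\mu a}{(1+Nw\mu s)\big((1+\bar T)^2+\mu\big)} .
\]
Since $N\le2$, this proves \eqref{eq:P0}.

By Bernoulli's inequality, $P_0^{-1}-1=q^{-N}-1\ge N(q^{-1}-1)$. That is, $q/(1-q)\ge NP_0/(1-P_0)$. Together with $N/(1+Nw\mu s)\ge1/(1+w\mu s)$, this proves \eqref{eq:q}.
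\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $s=s^*$. Non-triviality and the revenue comparison are in Lemma~\ref{lem:foc}. Integrating Assumption~\ref{as:flat} gives
\begin{equation} \label{eq:klow}
    k(t)\ge\frac{\mu t}{1+t},\qquad \gamma:=c(s)-c(1)\ge\frac{\mu a}{2(1+s)} .
\end{equation}

\textbf{(a)} Put $h(y)=\kappa(y,s)-\kappa(y,1)$ and $w=1-\mu/2$.

\textbf{Step 1: it suffices to consider $v=1$.} The function $U(v,s)-U(v,1)$ vanishes at $v=0$ and has derivative $\int_0^vh\,dG$. By Lemma~\ref{lem:cross}, this derivative is positive for small $v>0$ and changes sign at most once. So the function is positive on $(0,1]$ provided that it is positive at $v=1$, where it equals $\int_0^1(1-y)h\,dG$.

\textbf{Step 2: the gain below the cutoff.} For $0<y\le p$, Lemma~\ref{lem:cross} and $Gb=\int y\kappa\,dG$ give $b(y,1)<b(y,s)$. Thus $t(y,s)+a<t(y,1)\le1$. By convexity,
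\[
    c(t(y,s))-c(t(y,1))\ge c(1-a)-c(1)=\gamma .
\]
Hence $X(y,s)-X(y,1)\ge\gamma G(y)$ on $[0,p]$. Also, $\int_0^pG\,dy\ge U(p,s)=q(p-s)$. Therefore
\begin{align}
    \int_0^p(1-y)h\,dG&=\int_0^p\big(X(y,s)-X(y,1)\big)dy+(1-p)\big(X(p,s)-X(p,1)\big)\notag\\
    &\ge\gamma q(p-s)+\gamma q(1-p)=\gamma aq . \label{eq:gain}
\end{align}

\textbf{Step 3: the loss above the cutoff.} Fix $y\in(p,1)$. Let $\theta\in(0,1)$ be the time at which the price in the Dutch auction reaches this type's discounted value:
\[
    yc(\theta)=1-\theta,\qquad\text{equivalently}\qquad\theta-yk(\theta)=1-y .
\]
Write $t$, $\pi$ and $r$ for her quantities in the Dutch auction $s=1$. By \eqref{eq:ivp}, $t-yk(t)=1-y+\pi$, so $t>\theta$. The concavity of $k$ gives
\[
    k(t)-k(\theta)\ \ge\ r(t-\theta)=r\big(\pi+y(k(t)-k(\theta))\big).
\]
Thus $c(\theta)-c(t)\ge r\pi/(1-yr)$, which says that $\kappa(y,1)\le c(\theta)$. With $T=T(y,s)$, we conclude that
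\[
    -h(y)\le\Delta:=c(\theta)-c(T).
\]

Suppose that $\Delta>0$. Then $T>\theta$ and $\Delta\le\mu(T-\theta)$. Subtracting $yc(T)=s+T$ from $yc(\theta)=1-\theta$ gives $y\Delta=a-\theta-T$, so
\[
    a-2\theta=(T-\theta)+y\Delta\ \ge\ \Big(\frac1\mu+y\Big)\Delta .
\]
In particular, $\theta<a/2$ and $y\ge1-\theta>(1+s)/2$. Hence
\[
    \Delta\le\frac{2\mu(a-2\theta)}{2+\mu(1+s)} .
\]
Next, $1-y=(\theta-k(\theta))/(1-k(\theta))$, and this expression decreases in $k(\theta)$. By \eqref{eq:klow} and $\theta<a/2$,
\[
    1-y\ \le\ \theta\,\frac{1-\mu+\theta}{1+(1-\mu)\theta}\ \le\ \theta\big(1-\mu+\mu(2-\mu)\theta\big)\ \le\ \theta(1-\mu+w\mu a).
\]
Multiply the last two bounds and use $\theta(a-2\theta)\le a^2/8$. The resulting bound on $(1-y)\Delta$ is positive, so it also holds when $\Delta\le0$. Integrating over $(p,1)$, we get
\begin{equation} \label{eq:loss}
    \int_p^1(1-y)h\,dG\ \ge\ -(1-q)\,\frac{\mu a^2(1-\mu+w\mu a)}{2\big(4+2\mu(1+s)\big)} .
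\end{equation}

\textbf{Step 4: the gain exceeds the loss.} Let
\[
    Y=(1+s)\big((2-s)^2+\mu\big)=4-s^2(3-s)+\mu(1+s).
\]
By \eqref{eq:q}, \eqref{eq:klow} and $1+\bar T\le2-s$,
\[
    \gamma aq\ \ge\ (1-q)\,\frac{\mu a^2(1-\mu+w\mu a)}{2(1+w\mu s)Y}.
\]
In view of \eqref{eq:gain} and \eqref{eq:loss}, it suffices to show that $(1+w\mu s)Y<4+2\mu(1+s)$. We have $wY\le(1-\mu/2)(4+2\mu)\le4$. Since $\mu<1$,
\begin{align*}
    (1+w\mu s)Y&\le4-\mu s^2(3-s)+\mu(1+s)+4\mu s\\
    &=4+2\mu(1+s)-\mu(1-s)^3 .
\end{align*}
As $s<1$, this proves $U(1,s)>U(1,1)$. The ex-ante and welfare comparisons follow by integration.

\textbf{(b)} Let $\rho$ be the final price. The duration is $|\rho-s|=2(\rho-s)^+-(\rho-s)$. The price exceeds $s$ only if two or more bidders bid at the opening, and then by at most $\bar T$. Since $ED^D=1-R(1)$,
\[
    ED^D-ED^F(s)\ \ge\ R(s)-R(1)+a-2\bar TP_2 .
\]
So it suffices to prove that $2\bar TP_2<a$. Put
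\[
    x=\frac{\mu\bar T}{1+\bar T},\qquad \eta=1-\frac{\mu}{1+\bar T}\in(0,1),\qquad w=\frac{\bar T}{a(1+\bar T)} .
\]
By \eqref{eq:klow}, $a=\bar T+k(\bar T)\ge\bar T+x$. This gives $w\le1/(1+\bar T+\mu)$, and hence $w\big((1+\bar T)^2+\mu\big)\le1+\bar T$.

For this $w$, the numerator in \eqref{eq:P0} is $1-\mu+x=\eta$. Using $\mu=x+1-\eta$ and $1+\bar T+x\le2-s$, the denominator is at most
\[
    (1+\bar T)^2+x+1-\eta+2s(1+\bar T)\ \le\ (2-s)^2+2s(2-s)+1-\eta\ \le\ 5-\eta .
\]
Therefore $P_0\ge\eta/5$.

Next, $P_1/P_0=n(1-F(p))/F(p)\ge-\ln P_0$. The function $z(1-\ln z)$ increases on $(0,1]$, and $1+\ln5>5/2$. Hence
\[
    P_0+P_1\ \ge\ \frac\eta5\Big(1+\ln\frac5\eta\Big)\ >\ \frac\eta2 .
\]
It follows that $2\bar TP_2<\bar T(2-\eta)=\bar T+x\le a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $h=\kappa(\cdot,s^*)-\kappa(\cdot,s')$, and let $y_0$ be the crossing point from Lemma~\ref{lem:cross}. By Lemma~\ref{lem:foc}, $y_0\ge p(s^*)>0$.

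\textbf{(a)} We have $(y_0-y)h(y)>0$ for almost every $y$. Integrating against $\omega\,dG$ and using \eqref{eq:payoffs},
\[
    y_0\big(EC^F(s^*)-EC^F(s')\big)\ >\ R(s^*)-R(s')\ \ge\ 0 .
\]

\textbf{(b)} Let $\lambda=e(y_0)/y_0\ge0$. By DGMRL, $(e(y)-\lambda y)h(y)\ge0$ almost everywhere. The inequality is strict for small $y>0$, because $e(0)>0$. Integrating in the same way,
\[
    n\big(EU_B^F(s^*)-EU_B^F(s')\big)\ >\ \lambda\big(R(s^*)-R(s')\big)\ \ge\ 0 .
\]
Adding $R(s^*)-R(s')\ge0$ gives the claim for social welfare.
\end{proof}

\medskip
The last two proofs compare equilibrium bids with the bids $b^0(v)=G(v)^{-1}\int_0^vy\,dG(y)$ that arise without a time cost. Suppose that $k\le\varepsilon$ on $[0,1]$. Then $(1-\varepsilon)G\le X\le G$. Since $Gb=vX-\int_0^vX$ in the Dutch phase and $m=c(T)v$ in the English phase,
\begin{equation} \label{eq:close}
    |b(v,s)-b^0(v)|\le\varepsilon\quad(v\le p(s)),\qquad |m(v,s)-v|\le\varepsilon\quad(v> p(s)).
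\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Let $n=3$ and $L=0.95$. For small $\delta>0$, take
\[
    c(t)=1-\delta^2+\delta^2j(t),\qquad j(t)=e^{-t/\delta}.
\]
This cost is convex, $-1<c'<0$, and \eqref{eq:close} holds with $\varepsilon=\delta^2$. Let $F$ have a smooth positive density that gives probability at least $0.49-\delta^3$ to $[L,L+\delta^2]$ and at least $0.51-\delta^3$ to $[1-\delta^2,1]$.

Generate the values from three fixed uniform draws through the quantile function of $F$, and let $\delta\to0$. Let $v_1>v_2$ be the two highest values. Almost surely $v_2$ tends to $L$ or to $1$, and it tends to $L$ with probability
\[
    \vartheta=3(0.49)^2-2(0.49)^3=0.485002 .
\]
As a function of the rank $u=G(v)$, the bid $b^0$ converges to a function $B(u)$. It equals $L$ for $u\le u_0=0.49^2$, is strictly increasing on $[u_0,1]$, and has $B(1)<1$.

Define $\hat X$ by \eqref{eq:X} with $j$ in place of $c$, keeping the equilibrium cutoff and times. Then $\hat X$ is increasing in $v$, and $X=(1-\delta^2)G+\delta^2\hat X$. By \eqref{eq:payoffs},
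\[
    R(s)=(1-\delta^2)\,\mathbb{E}[v_2]+\delta^2Z(s),\qquad Z(s)=\int_0^1y\,\omega(y)\,d\hat X(y,s).
\]
So $s^*$ maximizes $Z$. Bounding $y$ by $1$ for the upper bound, and dropping the Dutch phase for the lower bound, we obtain
\begin{equation} \label{eq:Z}
    \mathbb{E}\big[v_2\,j(T(v_2,s));\,v_2>p(s)\big]\ \le\ Z(s)\ \le\ \mathbb{E}\big[j(\text{duration})\big].
\end{equation}

\textbf{Step 1: a price near $L$ does well.} Take $s=L-3\delta^2$. Since $b(p,s)\le s$, \eqref{eq:close} gives
\[
    L\Big(1-\frac{G(L)}{G(p)}\Big)\le b^0(p)\le L-2\delta^2 .
\]
As $G(L)\le4\delta^6$, it follows that $G(p)\to0$. When $v_2>p$ and $v_2\in[L,L+\delta^2]$, we have $T(v_2,s)\le4\delta^2$, so $j(T)\ge e^{-4\delta}$. By \eqref{eq:Z}, $\liminf Z(s)\ge L\vartheta>0.46$.

\textbf{Step 2: other prices do worse.} Suppose that $s\to s_\infty\ne L$ along a sequence $\delta\to0$. An immediate sale has probability $3F^2(p)(1-F(p))\le4/9$. By \eqref{eq:close}, the duration is otherwise within $\delta^2$ of $|s-b^0(v_1)|$ in the Dutch phase, and within $\delta^2$ of $|v_2-s|$ in the English phase.

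The first quantity has a nonzero limit almost surely, because $L$ is the only value that $B$ takes on a set of positive measure. The second has a nonzero limit almost surely unless $s_\infty=1$. In that case $B(1)<1$ implies that $p=1$ for small $\delta$, so the English phase does not occur. By \eqref{eq:Z} and dominated convergence, $\limsup Z(s)\le4/9<0.46$.

\textbf{Step 3: durations.} Steps 1 and 2 show that $s^*\to L$ for any choice of maximizers. Since $b^0(p(s^*))\le s^*+\delta^2$, we get $\limsup G(p(s^*))\le u_0$. On the event $v_2\to1$, the auction therefore enters the English phase for small $\delta$, and its duration tends to $1-L$. By Fatou's lemma,
\[
    \liminf ED^F(s^*)\ge(1-L)(1-\vartheta).
\]
On the other hand, $ED^D=1-R(1)\to(1-L)\vartheta$. Since $\vartheta<1/2$, the claim holds for all sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
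Let $n=2$ and $F(v)=v$. Put
\[
    \phi(t)=\big((t-\tfrac34)^+\big)^3,\qquad \phi_\varepsilon(t)=\phi(t)+\varepsilon t,\qquad c=1-\varepsilon\phi_\varepsilon .
\]
For small $\varepsilon>0$, this cost is concave and twice continuously differentiable, with $-1<c'<0$. Lemma~\ref{lem:eq} and \eqref{eq:payoffs} do not use convexity. Integrating by parts over the Dutch phase gives $R(s)=\frac13-\varepsilon\big(I_\varepsilon(s)+J_\varepsilon(s)\big)$, where
\begin{align*}
    I_\varepsilon(s)&=\int_0^{p}\phi_\varepsilon(t(v,s))\,2v(2v-1)\,dv,\\
    J_\varepsilon(s)&=\int_{p}^1\phi_\varepsilon(T(v,s))\,2v(1-v)\,dv\ \ge\ 0 .
\end{align*}

By \eqref{eq:close}, $t(v,s)=s-v/2+O(\varepsilon)$ for $v\le p$, and $s-v/2\le O(\varepsilon)$ for $v>p$. So $I_\varepsilon$ converges uniformly on $[0,1]$ to
\[
    I(s)=\int_0^1\phi\big(s-\tfrac v2\big)\,2v(2v-1)\,dv .
\]
The integrand vanishes unless $v<2(s-\frac34)\le\frac12$, and there $2v-1<0$. Hence $I=0$ on $[0,\frac34]$ and $I'<0$ on $(\frac34,1]$.

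For $s\in[\frac78,1]$ and small $\varepsilon$, we have $p=1$ and $J_\varepsilon=0$. The equations for $A$ and $\tau$ in the proof of Lemma~\ref{lem:eq} give $\tau=1+O(\varepsilon)$. So $I_\varepsilon'\to I'$ uniformly on $[\frac78,1]$, and $R$ is strictly increasing there. For $s\le\frac78$ and small $\varepsilon$, uniform convergence and $I(s)\ge I(\frac78)>I(1)$ give $I_\varepsilon(s)+J_\varepsilon(s)>I_\varepsilon(1)$. Therefore $s=1$ is the unique maximizer of $R$.
\end{proof}

\end{document}
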